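\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{AssumptionH}{Assumption (H)}

\def\trans{^{\scriptscriptstyle{\intercal}}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Ec{\mathcal{E}}
\def\Jc{\mathcal{J}}
\def\Lc{\mathcal{L}}
\def\Pc{\mathcal{P}}
\def\Sc{\mathcal{S}}
\def\Tc{\mathcal{T}}
\def\Wc{\mathcal{W}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

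\begin{document}

\title{Comparison for the Master Bellman equation:\\ A short proof by entropic transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the comparison theorem of Cosso, Gozzi, Kharroubi, Pham and Rosestolato for the Bellman equation of mean field control. Sub- and supersolutions are understood in the Crandall-Lions sense, and are only assumed to be bounded and continuous for the $2$-Wasserstein distance. We compare them directly, by tying their measure arguments to a third measure with two entropic transport costs. The resulting test functions are quadratic polynomials in the measure, and the second-order terms are estimated by an integration by parts. The proof uses no particle approximation, parabolic regularity, gauge-type function or Ishii lemma. It also allows an arbitrary control set and a volatility which is merely Lipschitz in the state and depends on the law.
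\end{abstract}

\section{Introduction}

The purpose of this paper is to give an elementary proof of uniqueness for the Master Bellman equation, that is, the dynamic programming equation for the optimal control of a McKean-Vlasov diffusion (see \cite{CD18} for background). The equation, written in \eqref{HJB} below, is posed on the Wasserstein space $\Pc_2(\R^d)$. It is fully nonlinear and degenerate, since the control acts on the volatility and no ellipticity is assumed. The usual doubling of variables \cite{CIL92} meets two obstacles here: $\Pc_2(\R^d)$ is not locally compact, and the squared distance $\Wc_2^2$ is not smooth enough to be a test function.

The comparison theorem for this equation is the main result of Cosso, Gozzi, Kharroubi, Pham and Rosestolato \cite[Theorem 5.1]{CGKPR}. Their argument compares each semisolution with the value function. It approximates the latter by mollified, non-degenerate $n$-player problems, and so relies on the regularity theory of fully nonlinear parabolic equations, on the limit theory for controlled particle systems, and on rates of convergence for empirical measures. Extrema are produced by the Borwein-Preiss principle, with a gauge-type function built from a dyadic bound on $\Wc_2$.

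The last ingredient has since been simplified. Bayraktar, Ekren and Zhang \cite{BEZ23} obtained a gauge-type function from the sliced Wasserstein distance, and Cheung, Tai and Qiu \cite{CTQ} applied it to equations with common noise. Bayraktar, Cheung, Ekren, Qiu, Tai and Zhang \cite{BCEQTZ}, who also allow common noise, replaced the variational principle by the moment penalization of \cite{SY24b}. They require $\Wc_1$-Lipschitz coefficients and $\Wc_1$-continuous solutions. Both \cite{CTQ} and \cite{BCEQTZ} keep the particle approximation. Both also strengthen the definition of supersolution, because the method tests a supersolution against functions of the joint law of the state and the control, which the Crandall-Lions definition does not provide for (see \cite[Remark 6.2]{CTQ} and \cite[Remark 2.5]{BCEQTZ}).

Direct proofs by doubling of variables are known in other settings. Penalizations by negative Sobolev norms \cite{SY24a,BEZ,BEHZ} are smooth, but call for more regular coefficients. Bertucci and Lions regularize $\Wc_2^2$ by sup-convolution in \cite{BL24}, and treat first-order equations with a non-smooth perturbed optimization lemma in \cite{BL26}. Zhou, Touzi and Zhang \cite{ZTZ} handle controlled volatility on a space of processes, with test functions that have a non-smooth component. The closest work to ours in method is that of Daudin and Seeger \cite{DS}, who add entropies to the penalization $\Wc_2^2$, in the spirit of \cite{FK06}. Their equations are semilinear and uniformly elliptic, their solutions are $\Wc_1$-Lipschitz, and the entropy enters their definition of solution.

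Here we prove the theorem of \cite{CGKPR} in full, with the Crandall-Lions definition for both semisolutions and under fewer assumptions (Theorem \ref{T:Comparison}). Given a subsolution $u_1$ and a supersolution $u_2$, we maximize, up to routine terms,
\[
u_1(t,\mu)-u_2(s,\nu)-\Sc_{n,\delta}(\mu,\rho)-\Sc_{N,\eta}(\nu,\rho)
\]
over three measures $\mu,\nu,\rho$. The cost $\Sc_{n,\delta}$ is an entropic regularization of $n\Wc_2^2$ at temperature $\delta$, and the second cost is much stiffer than the first. Three facts drive the proof. First, an entropic cost is touched from above by a quadratic polynomial in the measure, which is a legitimate test function. Second, the optimal $\rho$ has a smooth density, however singular $\mu$ and $\nu$ may be. We can therefore integrate by parts in the variable of $\rho$, and this takes the place of Ishii's lemma (Lemma \ref{L:Key}). Third, the optimal plan between $\mu$ and $\rho$ has a positive Lipschitz density $k(x,y)$ with respect to $\mu\otimes\rho$. An arbitrary choice of controls $a(x)$ for $\mu$ thus becomes a Lipschitz randomized feedback for $\rho$: at the point $y$, use $a(x)$ with probability $k(x,y)\mu(dx)$. This is a static form of Markovian projection \cite{Gy86}. Since the feedback is Lipschitz, the stiffer cost can pass it on from $\rho$ to $\nu$.

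The control problem plays no role in this argument. Beyond calculus and the Arzel\`a-Ascoli theorem, we only use the textbook facts on compactness and relative entropy recalled in Section \ref{S:Control}.

Sections \ref{S:Control} and \ref{S:HJB} contain the assumptions and definitions. Section \ref{S:VP} shows that a fourth moment may be added to a test function, which restores compactness. Section \ref{S:Entropic} gives the two estimates on entropic costs, and Section \ref{S:Comparison} proves comparison and uniqueness. Appendix \ref{S:App} recalls the classical construction of Schr\"odinger potentials.

\section{Mean field optimal control problem}
\label{S:Control}

\paragraph{Probability measures and relative entropy.}
Let $\Pc(\R^d)$ be the set of Borel probability measures on $\R^d$, with the weak topology, and let $\Pc_q(\R^d)$ be the subset of measures with a finite moment of order $q$. We write $\mu(\phi)=\int\phi\,d\mu$, and $\Pi(\mu,\nu)$ for the set of couplings of $\mu$ and $\nu$. The space $\Pc_2(\R^d)$ and its subsets carry the distance
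\[
\Wc_2(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\Big(\int|x-y|^2\,\pi(dx,dy)\Big)^{1/2}.
\]
A subset of $\Pc_2(\R^d)$ with uniformly integrable second moments is relatively compact \cite[Proposition 7.1.5]{AGS08}. In particular, setting
\[
\chi(x):=(1+|x|^2)^2,
\]
the sublevel sets of $\mu\mapsto\mu(\chi)$ are compact in $\Pc_2(\R^d)$.

The relative entropy of two probability measures is $\Ec(\rho|\rho')=\int\log\frac{d\rho}{d\rho'}\,d\rho$ if $\rho\ll\rho'$, and $+\infty$ otherwise. It is nonnegative and vanishes only if $\rho=\rho'$. As a function of $\rho$, it is convex and has weakly compact sublevel sets \cite[Lemmas 1.4.1 and 1.4.3]{DE97}. We identify an absolutely continuous measure on $\R^d$ with its density, and fix the probability density $\gamma(y)$ proportional to $\exp(-\sqrt{1+|y|^2})$. The first and second derivatives of $\log\gamma$ are bounded.

Matrices carry the Frobenius norm, and $C_b^2$ denotes the $C^2$ functions which are bounded together with their first and second derivatives.

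\paragraph{Assumptions.}
Fix $T>0$, a nonempty set $A$, a bounded Borel function $g$ on $\R^d\times\Pc_2(\R^d)$, and functions $b,\sigma,f$ on $[0,T]\times\R^d\times\Pc_2(\R^d)\times A$ with values in $\R^d$, $\R^{d\times m}$, $\R$ respectively. The following is in force throughout.

\begin{AssumptionH}
There are $K\geq1$ and $\beta\in(0,1]$ such that each $F\in\{b,\sigma,f\}$ satisfies $|F|\leq K$ and
\[
|F(t,x,\mu,a)-F(s,y,\nu,a)|\ \leq\ K\big(|t-s|^\beta+|x-y|+\Wc_2(\mu,\nu)\big)
\]
for all values of the arguments.
\end{AssumptionH}

\begin{Remark}
Assumption {\bf(H)} follows from Assumptions {\rm(A)} and {\rm(B)} of \cite{CGKPR}. That paper requires in addition that $\sigma$ be independent of $\mu$, that $A$ be a compact subset of a Euclidean space {\rm(C)}, and that $\sigma$ be of class $C^{1,2}$ in $(t,x)$ with bounded derivatives {\rm(D)}.
\end{Remark}

The letter $C$ stands for constants depending only on $d,m,K$. Constants written $C_{n,\delta}$ may also depend on $n$ and $\delta$, but never on a measure.

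\paragraph{Value function.}
This paragraph is needed only for the second assertion of Corollary \ref{C:Uniqueness}. By the \emph{control setting} we mean that, besides {\bf(H)}, $A$ is a Polish space, $b,\sigma,f$ are continuous, $\sigma$ does not depend on $\mu$, and $g$ is Lipschitz. Consider the completed filtration generated by an $m$-dimensional Brownian motion $B$ and by an independent initial $\sigma$-algebra supporting a uniform random variable. For a progressively measurable $A$-valued process $\alpha$, let $X$ solve
\[
dX_r=b(r,X_r,\P_{X_r},\alpha_r)\,dr+\sigma(r,X_r,\alpha_r)\,dB_r,\qquad r\in[t,T],
\]
from a given adapted initial condition with law $\P_{X_t}=\mu$. The value function is
\begin{equation}\label{Value}
v(t,\mu)=\sup_\alpha\E\bigg[\int_t^Tf(r,X_r,\P_{X_r},\alpha_r)\,dr+g(X_T,\P_{X_T})\bigg].
\end{equation}

\section{Master Bellman equation}
\label{S:HJB}

\paragraph{Viscosity solutions.}
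As in \cite{CGKPR}, let $C_2^{1,2}([0,T]\times\Pc_2(\R^d))$ be the class of continuous functions $\varphi$ with the following properties. The lift $(t,\xi)\mapsto\varphi(t,\P_\xi)$ to square-integrable random variables has a continuous Fr\'echet derivative in $\xi$, written $\partial_\mu\varphi(t,\P_\xi)(\xi)$. The functions $\partial_t\varphi(t,\mu)$, $\partial_\mu\varphi(t,\mu)(x)$ and $\partial_x\partial_\mu\varphi(t,\mu)(x)$ exist and are jointly continuous, and the last two are bounded by a constant times $1+|x|^2$. The Master Bellman equation is
\begin{equation}\label{HJB}
\begin{aligned}
\partial_tu(t,\mu)+\int_{\R^d}\sup_{a\in A}\Big\{&f(t,x,\mu,a)+\big\langle b(t,x,\mu,a),\partial_\mu u(t,\mu)(x)\big\rangle\\
&+\tfrac12\tr\big[(\sigma\sigma\trans)(t,x,\mu,a)\,\partial_x\partial_\mu u(t,\mu)(x)\big]\Big\}\mu(dx)=0
\end{aligned}
\end{equation}
on $[0,T)\times\Pc_2(\R^d)$, with terminal condition $u(T,\mu)=\int g(x,\mu)\,\mu(dx)$.

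\begin{Definition}\label{D:Viscosity}
A continuous function $u$ on $[0,T]\times\Pc_2(\R^d)$ is a viscosity subsolution of \eqref{HJB} if:
\begin{itemize}
\item $u(T,\mu)\leq\int g(x,\mu)\,\mu(dx)$ for all $\mu\in\Pc_2(\R^d)$;
\item whenever $\varphi\in C_2^{1,2}([0,T]\times\Pc_2(\R^d))$ and $u-\varphi$ has a global maximum at a point $(t,\mu)$ with $t<T$, the left-hand side of \eqref{HJB}, computed for $\varphi$ at $(t,\mu)$, is $\geq0$.
\end{itemize}
Supersolutions are defined by reversing both inequalities and replacing maximum by minimum. A viscosity solution is a function with both properties.
\end{Definition}

\begin{Remark}\label{R:Existence}
In the control setting, the function $v$ in \eqref{Value} is well defined, bounded and continuous, and it is a viscosity solution of \eqref{HJB}. This existence result comes from \cite{CGKPR23} and is recalled in \cite[Proposition 2.5 and Theorem 3.8]{CGKPR}. It is not used in our proof of comparison.
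\end{Remark}

\paragraph{Quadratic test functions.}
For $\phi\in C^2(\R^d)$ with bounded Hessian, set
\begin{align*}
L^a_{t,\mu}\phi(x)&:=\big\langle b(t,x,\mu,a),D\phi(x)\big\rangle+\tfrac12\tr\big[(\sigma\sigma\trans)(t,x,\mu,a)D^2\phi(x)\big],\\
H(t,\mu,\phi)&:=\int\sup_{a\in A}\big\{f(t,x,\mu,a)+L^a_{t,\mu}\phi(x)\big\}\,\mu(dx).
\end{align*}
The integrand is continuous in $x$ by {\bf(H)}. A \emph{kernel} is a symmetric function $\Gamma\in C_b^2(\R^d\times\R^d)$. For a finite signed measure $\zeta$ we write $\Gamma[\zeta]:=\iint\Gamma\,d\zeta\,d\zeta$. All our test functions have the form
\begin{equation}\label{Test}
\varphi(t,\mu)=h(t)+\mu(\phi)+\Gamma[\mu-\bar\mu],
\end{equation}
with $h\in C^1([0,T])$, $\bar\mu\in\Pc_2(\R^d)$, and $\phi,\Gamma$ as above. Since the Hessians are bounded, Taylor's formula shows that $\varphi\in C_2^{1,2}([0,T]\times\Pc_2(\R^d))$ and
\[
\partial_\mu\varphi(t,\mu)=D\phi_\mu,\qquad\text{where}\quad\phi_\mu:=\phi+2\int\Gamma(\cdot,x')\,(\mu-\bar\mu)(dx').
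\]
For such a $\varphi$, the left-hand side of \eqref{HJB} equals $h'(t)+H(t,\mu,\phi_\mu)$.

\section{Smooth variational principle}
\label{S:VP}

Penalizing by $\mu(\chi)$ gives compactness, but $\mu(\chi)$ is not finite on $\Pc_2(\R^d)$ and so is not a test function. We justify its use by a variational principle whose perturbations are linear in $\mu$.

Call $V\in C^2(\R^d)$ a \emph{weight} if $V\geq0$, $D^2V$ is bounded, and $|DV|+|D^2V|\leq(10+4\sqrt d)V$. As $b$ and $\sigma$ are bounded, every weight satisfies
\begin{equation}\label{WeightH}
|H(t,\mu,\phi\pm V)-H(t,\mu,\phi)|\ \leq\ C\mu(V).
\end{equation}
For $R\geq1$, let $w_R(x):=\omega_R(1+|x|^2)$, where $\omega_R(r):=r^2/(R+r)$. From $0\leq r\omega_R'\leq2\omega_R$, $0\leq r^2\omega_R''\leq2\omega_R$ and $\omega_R\leq r$ we get
\[
|Dw_R|\leq2w_R,\qquad|D^2w_R|\leq(8+4\sqrt d)\,(1\wedge w_R).
\]
Hence any combination of the functions $w_R$ with nonnegative summable coefficients is a weight. As $R\to\infty$ we have $Rw_R\uparrow\chi$, and $\mu(w_R)\to0$ for each $\mu\in\Pc_2(\R^d)$. Moreover, $w_R(x)\geq|x|^2/2$ when $|x|^2\geq R$, so for any sequence in $\Pc_2(\R^d)$,
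\begin{equation}\label{Compact}
\inf_{R\geq1}\limsup_{j\to\infty}\mu_j(w_R)=0\quad\Longrightarrow\quad\{\mu_j\}_j\text{ is relatively compact in }\Pc_2(\R^d).
\end{equation}
The proof of the next lemma follows the iteration scheme of Borwein and Preiss \cite{BP87}.

\begin{Lemma}\label{L:VP}
Let $G\colon[0,T]\times\Pc_2(\R^d)\to\R$ be continuous and bounded from above, and let $\eps>0$. There is a weight $V$ such that $G(t,\mu)-\mu(V)$ attains its maximum, and this maximum is at least $\sup G-\eps$.
\end{Lemma}
\begin{proof}[\textbf{Proof.}]
Let $G_0:=G$, and write $S_i:=\sup G_i$. Given $G_{i-1}$, choose $z_i=(t_i,\mu_i)$ with $G_{i-1}(z_i)>S_{i-1}-\eps4^{-i}$. Then choose $R_i$ so large that $G_i(t,\mu):=G_{i-1}(t,\mu)-2^{-i}\mu(w_{R_i})$ still satisfies
\[
G_i(z_i)>S_{i-1}-\eps4^{-i}.
\]
Set $V:=\sum_{i\geq1}2^{-i}w_{R_i}$. The numbers $S_i$ decrease to a limit $S\geq\sup G-\eps$, and $G(t,\mu)-\mu(V)\leq S$ everywhere. For $j\geq i$,
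\[
S_{i-1}-2\eps4^{-i}\ \leq\ G_j(z_j)\ \leq\ G_i(z_j)\ \leq\ S_{i-1}-2^{-i}\mu_j(w_{R_i}),
\]
so $\mu_j(w_{R_i})\leq\eps2^{1-i}$. By \eqref{Compact}, $\{z_j\}_j$ has a limit point $\bar z=(\bar t,\bar\mu)$. Since $G_i(z_j)\geq G_j(z_j)\geq S-\eps4^{-j}$ for $j\geq i$, we have $G_i(\bar z)\geq S$ for every $i$. Hence $G(\bar z)-\bar\mu(V)\geq S$.
\end{proof}

\begin{Proposition}\label{P:Moment}
Let $\theta>0$ and $(\bar t,\bar\mu)\in[0,T)\times\Pc_4(\R^d)$. Let $\varphi$ be given by \eqref{Test}, with this $\bar\mu$ and with $\phi\in C_b^2(\R^d)$.
\begin{enumerate}[\upshape 1)]
\item If $u$ is a bounded subsolution and $(\bar t,\bar\mu)$ maximizes $(u-\varphi)(t,\mu)-\theta\mu(\chi)$ over $[0,T]\times\Pc_4(\R^d)$, then $h'(\bar t)+H(\bar t,\bar\mu,\phi)\geq-C\theta\bar\mu(\chi)$.
\item If $u$ is a bounded supersolution and $(\bar t,\bar\mu)$ minimizes $(u-\varphi)(t,\mu)+\theta\mu(\chi)$ over $[0,T]\times\Pc_4(\R^d)$, then $h'(\bar t)+H(\bar t,\bar\mu,\phi)\leq C\theta\bar\mu(\chi)$.
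\end{enumerate}
\end{Proposition}
\begin{proof}[\textbf{Proof.}]
We prove 1); the proof of 2) differs only by signs. For the kernel $\Gamma_0(x,x')=e^{-|x-x'|^2/2}$, the number $\Gamma_0[\zeta]$ is a Gaussian average of the squared modulus of the Fourier transform of $\zeta$, and is thus positive for $\zeta\neq0$. Adding $\Gamma_0$ to $\Gamma$ and $|t-\bar t|^2$ to $h$, we may assume that $\bar z=(\bar t,\bar\mu)$ is the only maximizer. The function $G:=u-\varphi$ is bounded and continuous. Let $S:=G(\bar z)-\theta\bar\mu(\chi)$.

Apply Lemma \ref{L:VP} to $G(t,\mu)-\theta\mu(jw_j)$, with $\eps=1/j$, and recall that $jw_j\leq\chi$. We obtain a weight $V_j\geq\theta jw_j$ and a maximizer $z_j=(t_j,\mu_j)$ of $G(t,\mu)-\mu(V_j)$ over $[0,T]\times\Pc_2(\R^d)$, such that
\begin{equation}\label{Approx}
\theta\mu_j(iw_i)\ \leq\ \mu_j(V_j)\ \leq\ G(z_j)-S+1/j,\qquad1\leq i\leq j.
\end{equation}
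The right-hand side is bounded, so $\{z_j\}_j$ is relatively compact by \eqref{Compact}. Letting $j\to\infty$ and then $i\to\infty$ in \eqref{Approx}, we see that every limit point $(t,\mu)$ satisfies $\theta\mu(\chi)\leq G(t,\mu)-S$, and therefore equals $\bar z$. Thus $z_j\to\bar z$, and \eqref{Approx} gives $\limsup_j\mu_j(V_j)\leq\theta\bar\mu(\chi)$.

For large $j$ we have $t_j<T$. Definition \ref{D:Viscosity}, with test function $\varphi(t,\mu)+\mu(V_j)$, and \eqref{WeightH} yield
\[
h'(t_j)+H(t_j,\mu_j,\phi_{\mu_j})\ \geq\ -C\mu_j(V_j).
\]
The functions $\phi_{\mu_j}$ are bounded in $C_b^2$, and converge to $\phi$ locally uniformly with two derivatives. By {\bf(H)}, the integrands defining $H(t_j,\mu_j,\phi_{\mu_j})$ are uniformly bounded and converge locally uniformly to the integrand of $H(\bar t,\bar\mu,\phi)$. Since $\mu_j\to\bar\mu$, the claim follows on letting $j\to\infty$.
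\end{proof}

\section{Entropic transport costs}
\label{S:Entropic}

\paragraph{A bounded substitute for the quadratic cost.}
For real $n\geq1$, let
\[
c_n(z):=n^3\big(1-e^{-|z|^2/n^2}\big),\qquad z\in\R^d.
\]
The function $1-e^{-r}$ is increasing and concave, and lies between $r-r^2/2$ and $r$ for $r\geq0$. It follows that $c_n/n$ is nondecreasing in $n$, and that
\begin{equation}\label{Cost1}
c_n(z+z')\leq2c_n(z)+2c_n(z'),\qquad c_n(z)\leq n|z|^2\leq c_n(z)+\frac{|z|^4}{2n}.
\end{equation}
We shall also use that, for every $\tau\geq0$,
\begin{equation}\label{Cost2}
(1\wedge|z|)+\tau+(|z|+\tau)|Dc_n(z)|+(|z|+\tau)^2|D^2c_n(z)|\ \leq\ C\Big(c_n(z)+n\tau^2+\frac1n\Big).
\end{equation}
For the first two terms, use $c_n(z)\geq\frac n2(1\wedge|z|)^2$ and Young's inequality. For the other two, put $r=|z|^2/n^2$. Then $|Dc_n|=2n|z|e^{-r}$ and $|D^2c_n|\leq Cn(1+r)e^{-r}$, so both terms are at most $Cn(|z|^2+\tau^2)(1+r)e^{-r}$. Finally, $(1+r)e^{-r}\leq1$ and $r(1+r)e^{-r}\leq2(1-e^{-r})$.

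\paragraph{Potentials and a quadratic upper bound.}
For $\delta>0$ and $\mu,\rho\in\Pc(\R^d)$, define
\begin{align*}
\Tc_{n,\delta}(\mu,\rho)&:=\inf_{\pi\in\Pi(\mu,\rho)}\Big\{\int c_n(x-y)\,\pi(dx,dy)+\delta\,\Ec(\pi|\mu\otimes\rho)\Big\},\\
\Sc_{n,\delta}(\mu,\rho)&:=\Tc_{n,\delta}(\mu,\rho)+\delta\,\Ec(\rho|\gamma).
\end{align*}
Both are nonnegative and nondecreasing in $n$ and in $\delta$, and $\Tc_{n,\delta}$ is symmetric. The next lemma is classical; a proof is given in Appendix \ref{S:App}.

\begin{Lemma}\label{L:Potentials}
The function $\Tc_{n,\delta}$ is weakly lower semicontinuous. For all $\mu,\rho\in\Pc(\R^d)$ there are $\phi,\psi\in C_b^2(\R^d)$ such that
\[
k(x,y):=\exp\Big(\frac{\phi(x)+\psi(y)-c_n(x-y)}{\delta}\Big)
\]
satisfies $|\log k|+|D\log k|\leq C_{n,\delta}$ and
\begin{equation}\label{Marginals}
\int k(x,y)\,\rho(dy)=1\ \text{ for every }x\in\R^d,\qquad\int k(x,y)\,\mu(dx)=1\ \text{ for every }y\in\R^d.
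\end{equation}
The coupling $k(x,y)\mu(dx)\rho(dy)$ is optimal, and $\Tc_{n,\delta}(\mu,\rho)=\mu(\phi)+\rho(\psi)$.
\end{Lemma}

We call $(\phi,\psi,k)$ a \emph{Schr\"odinger triple} for $\Tc_{n,\delta}(\mu,\rho)$. It is well known that $\phi$ is the first variation of the cost in $\mu$ (see \cite{Ch23}). We need the following one-sided version. It reflects the strong concavity of the dual problem, which is also exploited in \cite{RS}.

\begin{Lemma}\label{L:Quadratic}
Let $(\phi,\psi,k)$ be a Schr\"odinger triple for $\Tc_{n,\delta}(\mu,\rho)$. There is a kernel $\Gamma$ such that
\[
\Tc_{n,\delta}(\mu',\rho)\ \leq\ \Tc_{n,\delta}(\mu,\rho)+(\mu'-\mu)(\phi)+\Gamma[\mu'-\mu],\qquad\forall\,\mu'\in\Pc(\R^d).
\]
By symmetry, the same holds in the second variable, with $\psi$ in place of $\phi$.
\end{Lemma}
\begin{proof}[\textbf{Proof.}]
Let $(\phi',\psi',k')$ be a triple for $\Tc_{n,\delta}(\mu',\rho)$, and let $\lambda>0$ be a lower bound for $k$ and $k'$ that does not depend on the measures. Double integrals below are taken against $\mu'\otimes\rho$. By \eqref{Marginals}, both $k$ and $k'$ are probability densities for this measure, so $\iint k\log(k/k')\geq0$. Therefore
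\[
\Tc_{n,\delta}(\mu',\rho)-\mu'(\phi)-\rho(\psi)=\delta\iint k'\log\frac{k'}k\ \leq\ \delta Q,\qquad Q:=\iint(k'-k)\log\frac{k'}k.
\]
Write $\log(k'/k)=\ell_1(x)+\ell_2(y)$ with $\rho(\ell_2)=0$, and set $e(y):=\int k(x,y)\,(\mu'-\mu)(dx)$. By the mean value theorem and by \eqref{Marginals},
\[
\lambda\,\rho(\ell_2^2)\ \leq\ \lambda\iint(\ell_1+\ell_2)^2\ \leq\ Q\ =\ -\rho(\ell_2e)\ \leq\ \rho(\ell_2^2)^{1/2}\rho(e^2)^{1/2}.
\]
Hence $Q\leq\rho(e^2)/\lambda$. This is the claim, with $\Gamma(x,x'):=\frac\delta\lambda\int k(x,y)k(x',y)\,\rho(dy)$.
\end{proof}

\paragraph{The second-order estimate.}
The next lemma is the core of the proof. It moves a diffusion operator from one end of an entropic plan to the other, at the price of the transport cost.

\begin{Lemma}\label{L:Key}
Let $(\phi,\psi,k)$ be a Schr\"odinger triple for $\Tc_{n,\delta}(\mu,\rho)$. Suppose that $\log(\rho/\gamma)\in C_b^2(\R^d)$, and set $\Psi:=\psi+\delta\log(\rho/\gamma)$. Fix $x\in\R^d$, $\Lambda\geq1$ and $\tau\geq0$. Let $\hat b,\hat\sigma,\hat f$ be $\Lambda$-Lipschitz functions on $\R^d$, bounded by $\Lambda$, with values in $\R^d,\R^{d\times m},\R$. Let $b_0,\sigma_0,f_0$ be constants within distance $\Lambda\tau$ of $\hat b(x),\hat\sigma(x),\hat f(x)$ respectively. Write
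\[
L_0:=\langle b_0,D\rangle+\tfrac12\tr[\sigma_0\sigma_0\trans D^2],\qquad\hat L:=\langle\hat b,D\rangle+\tfrac12\tr[\hat\sigma\hat\sigma\trans D^2].
\]
Then
\begin{align*}
f_0+L_0\phi(x)\ \leq\ &\int(\hat f-\hat L\Psi)(y)\,k(x,y)\,\rho(dy)\\
&+C\Lambda^2\Big(\int c_n(x-y)\,k(x,y)\,\rho(dy)+n\tau^2+\frac1n+\delta\Big).
\end{align*}
\end{Lemma}
\begin{proof}[\textbf{Proof.}]
Let $p(x,y):=k(x,y)\rho(y)$, viewed as a function on $\R^d\times\R^d$, and consider the operator
\[
\Lc:=\langle b_0,D_x\rangle+\langle\hat b(y),D_y\rangle+\tfrac12\tr\big[\Sigma\Sigma\trans D^2_{(x,y)}\big],\qquad\Sigma:=\begin{pmatrix}\sigma_0\\ \hat\sigma(y)\end{pmatrix}.
\]

\noindent\emph{Step I. Reduction.} Apply $\Lc$ to the identity
\[
\phi(x)+\Psi(y)=c_n(x-y)-\delta\log\gamma(y)+\delta\log p(x,y).
\]
With the derivatives of $c_n$ evaluated at $x-y$, and $\hat b,\hat\sigma,\hat f$ at $y$, we get
\begin{align*}
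f_0+L_0\phi(x)-(\hat f-\hat L\Psi)(y)
={}&f_0-\hat f+\langle b_0-\hat b,Dc_n\rangle+\tfrac12\tr\big[(\sigma_0-\hat\sigma)(\sigma_0-\hat\sigma)\trans D^2c_n\big]\\
&-\delta\hat L\log\gamma+\delta\Lc\log p.
\end{align*}
Here $|b_0-\hat b|$ and $|\sigma_0-\hat\sigma|$ are at most $\Lambda(|x-y|+\tau)$, while $|f_0-\hat f|\leq2\Lambda(1\wedge|x-y|)+\Lambda\tau$. By \eqref{Cost2}, the first line on the right is at most $C\Lambda^2(c_n(x-y)+n\tau^2+1/n)$. Also $|\hat L\log\gamma|\leq C\Lambda^2$. Integrating against the probability measure $p(x,y)\,dy$, we are left to show that
\begin{equation}\label{IBP}
\int p\,\Lc\log p\;dy\ \leq\ C\Lambda^2.
\end{equation}

\noindent\emph{Step II. Proof of \eqref{IBP}.} The first and second derivatives of $\log p$ are bounded, and $p$ is bounded by a multiple of $\gamma(y)$. By mollification, we may thus assume that $\hat b$ and $\hat\sigma$ are smooth with bounded derivatives, and we may integrate by parts in $y$. Since $\int p\,dy=1$ for every $x$, we have $\int D_xp\,dy=0$ and $\int D_x^2p\,dy=0$. So the first-order part of $\Lc$ contributes $-\int p\,\dv\hat b\,dy\leq d\Lambda$ to \eqref{IBP}.

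The second-order part is a sum over the columns of $\Sigma$, so it suffices to treat $m=1$. Then $\hat\sigma$ is a vector field. With $\vartheta:=\dv\hat\sigma$, we have
\[
\sum_{i,j}\partial_i\partial_j(\hat\sigma_i\hat\sigma_j)=2\dv(\vartheta\hat\sigma)-\vartheta^2+\tr[(D\hat\sigma)^2].
\]
We integrate by parts once in the mixed derivatives and twice in the pure $y$-derivatives:
\begin{align*}
\int\langle D^2p\,\Sigma,\Sigma\rangle\,dy
&=-2\int\vartheta\,\langle\sigma_0,D_xp\rangle\,dy+\int p\sum_{i,j}\partial_i\partial_j(\hat\sigma_i\hat\sigma_j)\,dy\\
&=\int p\,\Big(-2\vartheta\,\langle\Sigma,D\log p\rangle-\vartheta^2+\tr[(D\hat\sigma)^2]\Big)dy.
\end{align*}
Since $p\,D^2\log p=D^2p-p\,D\log p\otimes D\log p$, completing the square gives
\[
\int p\,\langle D^2\log p\;\Sigma,\Sigma\rangle\,dy=\int p\,\Big(\tr[(D\hat\sigma)^2]-\big(\vartheta+\langle\Sigma,D\log p\rangle\big)^2\Big)dy\ \leq\ d\Lambda^2.\qedhere
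\]
\end{proof}

\section{Comparison theorem and uniqueness}
\label{S:Comparison}

\begin{Theorem}[Comparison]\label{T:Comparison}
Under Assumption {\bf(H)}, let $u_1$ be a bounded continuous viscosity subsolution of \eqref{HJB}, and let $u_2$ be a bounded continuous viscosity supersolution. Then $u_1\leq u_2$ on $[0,T]\times\Pc_2(\R^d)$.
\end{Theorem}
\begin{proof}[\textbf{Proof.}]
Suppose that $(u_1-u_2)(t_0,\mu_0)>\kappa(T+1)$ for some $(t_0,\mu_0)$ and some $\kappa>0$. By continuity, we may take $\mu_0$ with a bounded and compactly supported density. Then
\begin{equation}\label{Diagonal}
\lim_{\delta\to0}\Sc_{n,\delta}(\mu_0,\mu_0)=0,\qquad\forall\,n\geq1.
\end{equation}
Indeed, $\Ec(\mu_0|\gamma)<\infty$. Moreover, if $B_i$ are the finitely many cubes of positive mass in a grid of cubes of diameter $r$, the coupling $\sum_i\mu_0|_{B_i}\otimes\mu_0|_{B_i}/\mu_0(B_i)$ has finite entropy relative to $\mu_0\otimes\mu_0$ and cost at most $nr^2$.

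\vspace{1mm}
\noindent\textsc{Step I.} \emph{Tripling of variables.} For $\theta,\delta,\eta>0$ and $n,N\geq1$, define
\begin{align*}
\Phi(t,s,\mu,\nu,\rho):={}&u_1(t,\mu)-u_2(s,\nu)-\kappa(T-t)-N|t-s|^2-\theta(\mu+\nu)(\chi)\\
&-\Sc_{n,\delta}(\mu,\rho)-\Sc_{N,\eta}(\nu,\rho)
\end{align*}
on $[0,T]^2\times\Pc_4(\R^d)^2\times\Pc(\R^d)$. This function is upper semicontinuous, for $\Wc_2$ in $\mu,\nu$ and for the weak topology in $\rho$. On each of its superlevel sets, $(\mu+\nu)(\chi)$ and $\Ec(\rho|\gamma)$ are bounded, so these sets are compact. Hence $\Phi$ attains a finite maximum $M$. From now on, $(t,s,\mu,\nu,\rho)$ is a maximizer. Let $(\phi_1,\psi_1,k_1)$ and $(\phi_2,\psi_2,k_2)$ be Schr\"odinger triples for $\Tc_{n,\delta}(\mu,\rho)$ and $\Tc_{N,\eta}(\nu,\rho)$, and set
\begin{align*}
I_1&:=\iint c_n(x-y)\,k_1(x,y)\,\mu(dx)\rho(dy),&P&:=\theta(\mu+\nu)(\chi),\\
I_2&:=\iint c_N(z-y)\,k_2(z,y)\,\nu(dz)\rho(dy)+N|t-s|^2,&\tau&:=|t-s|^\beta+\Wc_2(\mu,\nu).
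\end{align*}

\vspace{1mm}
\noindent\textsc{Step II.} \emph{The penalizations vanish.} Limits are always taken in the order
\begin{equation}\label{Order}
\eta\to0,\quad\text{then }N\to\infty,\quad\text{then }\delta\to0,\quad\text{then }n\to\infty,\quad\text{then }\theta\to0.
\end{equation}
A nonnegative quantity \emph{vanishes with $N$} if its iterated upper limit, stopped after $N\to\infty$, is zero for all values of the remaining parameters; likewise for $n$ and $\theta$. A property holds \emph{eventually} if it holds for $\theta$ small, $n$ large depending on $\theta$, $\delta$ small depending on $(\theta,n)$, and so on.

The maximum $M$ is monotone in each parameter, and
\[
\Phi(t_0,t_0,\mu_0,\mu_0,\mu_0)\ \leq\ M\ \leq\ M_0-P,\qquad M_0:=\sup u_1-\inf u_2.
\]
By \eqref{Diagonal}, the successive limits of $M$ in \eqref{Order} exist and are finite, and the last one exceeds $\kappa$. We now argue as in \cite[Lemma 3.1]{CIL92}. Halve one parameter, while keeping the same point and the same couplings. Since $c_{n/2}\leq c_n/2$, we find
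\[
I_2\leq2\big(M|_{N/2}-M\big),\qquad I_1\leq2\big(M|_{n/2}-M\big),\qquad P\leq2\big(M|_{\theta/2}-M\big).
\]
So $I_2$ vanishes with $N$, $I_1$ vanishes with $n$, and $P$ vanishes with $\theta$.

Next, by \eqref{Marginals}, the $(x,z)$-marginal of $k_1(x,y)k_2(z,y)\,\mu(dx)\rho(dy)\nu(dz)$ is a coupling of $\mu$ and $\nu$. For $N\geq n$, \eqref{Cost1} therefore gives
\[
n\,\Wc_2(\mu,\nu)^2\ \leq\ 2I_1+2I_2+\frac{4(M_0-M)}{n\theta}.
\]
Since also $|t-s|^2\leq I_2$, the quantity $n\tau^2$ vanishes with $n$.

Eventually $M>\kappa$. Then $u_1(t,\mu)-u_2(s,\nu)>\kappa$ and $(\mu+\nu)(\chi)\leq M_0/\theta$. The latter bound places $(t,\mu)$ and $(s,\nu)$ in a compact set depending only on $\theta$, on which $u_1$ and $u_2$ are uniformly continuous. As $\tau$ vanishes with $n$ and $u_1(T,\cdot)\leq u_2(T,\cdot)$, we conclude that eventually $t<T$ and $s<T$.

\vspace{1mm}
\noindent\textsc{Step III.} \emph{Viscosity inequalities.} Freeze $(s,\nu,\rho)$, and replace $\Tc_{n,\delta}(\cdot,\rho)$ in $\Phi$ by its upper bound from Lemma \ref{L:Quadratic}. The bound is an equality at $\mu$, so $(t,\mu)$ remains a maximizer. Do the same for $(s,\nu)$, with $(t,\mu,\rho)$ frozen. Eventually, Proposition \ref{P:Moment} applies and gives
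\begin{align*}
-\kappa+2N(t-s)+H(t,\mu,\phi_1)&\ \geq\ -C\theta\mu(\chi),\\
2N(t-s)+H(s,\nu,-\phi_2)&\ \leq\ C\theta\nu(\chi).
\end{align*}
Subtracting, we obtain
\begin{equation}\label{Visc}
\kappa\ \leq\ H(t,\mu,\phi_1)-H(s,\nu,-\phi_2)+CP.
\end{equation}

\vspace{1mm}
\noindent\textsc{Step IV.} \emph{The intermediate measure.} The measure $\rho$ minimizes $\Sc_{n,\delta}(\mu,\cdot)+\Sc_{N,\eta}(\nu,\cdot)$. It is thus an entropic barycenter, and we check that it has the Gibbs form known for such barycenters \cite{Ch23}. Let $\rho^*$ be the probability density proportional to $e^{-(\psi_1+\psi_2)/(\delta+\eta)}\gamma$. Then, as functions of $\rho'$,
\[
\rho'(\psi_1+\psi_2)+(\delta+\eta)\,\Ec(\rho'|\gamma)=(\delta+\eta)\,\Ec(\rho'|\rho^*)+\text{const}.
\]
Compare $\rho$ with $\rho_r:=(1-r)\rho+r\rho^*$, $r\in(0,1)$. Lemma \ref{L:Quadratic} in the second variable and the convexity of the entropy give
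\[
0\ \leq\ \Ec(\rho_r|\rho^*)-\Ec(\rho|\rho^*)+O(r^2)\ \leq\ -r\,\Ec(\rho|\rho^*)+O(r^2).
\]
Letting $r\to0$, we get $\rho=\rho^*$. In particular $\log(\rho/\gamma)\in C_b^2(\R^d)$, and the functions $\Psi_1:=\psi_1+\delta\log(\rho/\gamma)$ and $\Psi_2:=\psi_2+\eta\log(\rho/\gamma)$ satisfy
\begin{equation}\label{Balance}
\Psi_1+\Psi_2=\text{const}.
\end{equation}

\vspace{1mm}
\noindent\textsc{Step V.} \emph{Comparison of the Hamiltonians.} Fix $x\in\R^d$ and $a\in A$. Let $b^a,\sigma^a,f^a$ be the coefficients evaluated at $(s,\cdot,\nu,a)$, and write $L^a:=L^a_{s,\nu}$ and $q:=k_1(x,\cdot)$. We use Lemma \ref{L:Key} twice.

\emph{From $\mu$ to $\rho$.} Apply the lemma to the first triple at the point $x$. Take $(\hat b,\hat\sigma,\hat f)=(b^a,\sigma^a,f^a)$, $(b_0,\sigma_0,f_0)=(b,\sigma,f)(t,x,\mu,a)$, $\Lambda=K$, and $\tau$ as in \textsc{Step I}. This gives
\begin{equation}\label{First}
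f(t,x,\mu,a)+L^a_{t,\mu}\phi_1(x)\ \leq\ \int(f^a-L^a\Psi_1)\,q\,d\rho+E_1(x),
\end{equation}
where $E_1(x):=C\big(\int c_n(x-y)k_1(x,y)\,\rho(dy)+n\tau^2+1/n+\delta\big)$.

\emph{From $\rho$ to $\nu$.} By Lemma \ref{L:Potentials}, the functions
\[
(\hat b,\hat\sigma,\hat f):=\big(q\,b^a,\ \sqrt q\,\sigma^a,\ -q\,f^a\big)
\]
are bounded and Lipschitz with a constant $C_{n,\delta}$, which does not depend on $x$, $a$, $N$ or $\eta$. Their operator is $\hat L=qL^a$. Apply Lemma \ref{L:Key} to the second triple at an arbitrary point $z$, with $(b_0,\sigma_0,f_0)=(\hat b,\hat\sigma,\hat f)(z)$ and with $0$ in place of $\tau$. Integrating against $\nu(dz)$ and using \eqref{Marginals} for $k_2$, we get
\begin{equation}\label{Second}
\int(f^a+L^a\Psi_2)\,q\,d\rho\ \leq\ \int(f^a-L^a\phi_2)\,q\,d\nu+E_2,\qquad E_2:=C_{n,\delta}\Big(I_2+\frac1N+\eta\Big).
\end{equation}

By \eqref{Balance}, the integrals against $\rho$ in \eqref{First} and \eqref{Second} coincide. Hence, for all $x$ and $a$,
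\[
f(t,x,\mu,a)+L^a_{t,\mu}\phi_1(x)\ \leq\ \int\sup_{a'\in A}\big\{f^{a'}-L^{a'}\phi_2\big\}(z)\,k_1(x,z)\,\nu(dz)+E_1(x)+E_2.
\]
Take the supremum over $a$ and integrate against $\mu(dx)$. Since $\int k_1(x,z)\,\mu(dx)=1$ for every $z$, we find $H(t,\mu,\phi_1)\leq H(s,\nu,-\phi_2)+\mu(E_1)+E_2$. Together with \eqref{Visc}, this shows that eventually
\[
\kappa\ \leq\ CP+C\Big(I_1+n\tau^2+\frac1n+\delta\Big)+C_{n,\delta}\Big(I_2+\frac1N+\eta\Big).
\]
By \textsc{Step II}, the third term on the right vanishes with $N$, the second with $n$, and the first with $\theta$. Passing to the limits \eqref{Order} gives $\kappa\leq0$, a contradiction.
\end{proof}

\begin{Corollary}[Uniqueness]\label{C:Uniqueness}
Under Assumption {\bf(H)}, equation \eqref{HJB} has at most one bounded continuous viscosity solution. In the control setting, and in particular under Assumptions {\rm(A)--(D)} of \cite{CGKPR}, it has exactly one, namely the value function \eqref{Value}.
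\end{Corollary}
\begin{proof}[\textbf{Proof.}]
Given two solutions, apply Theorem \ref{T:Comparison} to them in both orders. The second assertion then follows from the existence result quoted in Remark \ref{R:Existence}.
\end{proof}

\appendix

\section{Schr\"odinger potentials}
\label{S:App}

For completeness we include the standard dual argument for Lemma \ref{L:Potentials}; see for instance \cite{DMG20}.

\begin{proof}[\textbf{Proof of Lemma \ref{L:Potentials}.}]
For bounded continuous $\phi,\psi$, define $k$ as in the statement and set
\[
\Jc(\phi,\psi):=\mu(\phi)+\rho(\psi)-\delta\iint(k-1)\,d\mu\,d\rho.
\]
Consider the two equations
\begin{equation}\label{System}
\begin{aligned}
\phi(x)&=-\delta\log\int e^{(\psi(y)-c_n(x-y))/\delta}\,\rho(dy),\\
\psi(y)&=-\delta\log\int e^{(\phi(x)-c_n(x-y))/\delta}\,\mu(dx).
\end{aligned}
\end{equation}
By pointwise maximization, $\phi$ maximizes $\Jc(\cdot,\psi)$ if and only if the first equation holds $\mu$-a.e. Likewise, $\psi$ maximizes $\Jc(\phi,\cdot)$ if and only if the second holds $\rho$-a.e. The right-hand sides of \eqref{System} belong to $C_b^2(\R^d)$, have oscillation at most $n^3$, and have gradient bounded by $\sup|Dc_n|$.

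Take a maximizing sequence for $\Jc$. In each pair, replace first $\phi$ and then $\psi$ according to \eqref{System}, and add opposite constants so that $\phi(0)=0$. The sequence is still maximizing, and is now uniformly bounded and uniformly Lipschitz. The Arzel\`a-Ascoli theorem and dominated convergence provide a maximizer $(\phi,\psi)$. It satisfies \eqref{System} almost everywhere, and hence everywhere once $\phi$ and $\psi$ are redefined by the right-hand sides. This is \eqref{Marginals}. The function $\log k$ has oscillation at most $3n^3/\delta$ and $k$ has mean one, so $|\log k|\leq3n^3/\delta$. The bound on $D\log k$ follows from those on $D\phi$, $D\psi$ and $Dc_n$.

By \eqref{Marginals}, $\pi^*(dx,dy):=k(x,y)\mu(dx)\rho(dy)$ belongs to $\Pi(\mu,\rho)$. Every $\pi\in\Pi(\mu,\rho)$ satisfies
\[
\int c_n(x-y)\,\pi(dx,dy)+\delta\,\Ec(\pi|\mu\otimes\rho)=\mu(\phi)+\rho(\psi)+\delta\,\Ec(\pi|\pi^*).
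\]
So $\pi^*$ is optimal, and $\Tc_{n,\delta}(\mu,\rho)=\mu(\phi)+\rho(\psi)=\sup\Jc$. In particular, $\Tc_{n,\delta}$ is a supremum of weakly continuous functions of $(\mu,\rho)$, and is therefore lower semicontinuous.
\end{proof}

\end{document}
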